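\documentclass[twocolumn,pra]{revtex4}
\usepackage{amssymb,amsmath,bm}
\begin{document}
\title{Thin-shell microresonators and the absorption limit of cavity quantum electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small the critical atom number $N_0$ can be in a resonator made from a weakly absorbing dielectric of susceptibility $\chi'+i\chi''$. For every geometry of radius $R$ that keeps a fixed distance from the atom, Maxwell's equations are shown to prevent $N_0$ from falling faster than $\chi''\chi'^{-3/2}(kR)^{-1/2}$. The known energy-conservation limit allows $(kR)^{-1}$. We also derive a trade-off between $N_0$ and the coupling rate $g$ that is independent of size and shape. Thin concentric shells placed at the nodes of a spherical dipole wave attain both limits asymptotically, to within factors below 9 for silica. For cesium, with the material and loss mechanisms that give $(g/2\pi,N_0)=(430\text{ MHz},2\times10^{-7})$ in an optimized microtoroid, an explicit shell resonator has $g/2\pi\ge3.2$ GHz and $N_0\le1.8\times10^{-11}$, with the atom 830 nm from the nearest surface. All results are analytical and refer to ideal structures.
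\end{abstract}
\maketitle

\section{Introduction}

A resonator for cavity quantum electrodynamics (QED) should combine a large atom-field coupling rate $g$ with a small critical atom number $N_0$ \cite{Kimble}. Spillane \emph{et al.} \cite{Spillane} optimized silica microtoroids for both, retaining bulk absorption and radiation as the only losses. For cesium they predicted $N_0\approx2\times10^{-7}$ at $g/2\pi=430$ MHz, or $g/2\pi>700$ MHz at $N_0=2\times10^{-4}$. Strong coupling to a toroid was later observed \cite{Aoki}, and planar rings have since been designed for the same purpose \cite{Chang}. Recent optical experiments have cooperativities $2/N_0$ of order $10^2$ \cite{Ye}, so the toroid prediction remains far ahead of practice. It leaves open what the material itself permits.

A whispering-gallery mode resides mostly in the glass, which caps its quality factor near the bulk value. Hollow Bragg resonators store energy in vacuum instead \cite{Flory}. Their spherical form, the ``onion'' resonator, was developed for the control of spontaneous emission by Xu, Liang, Yariv and co-workers \cite{Onion}. A quarter-wave stack still has a minimum absorption, however many layers it contains \cite{Koppelmann}. For planar mirrors it is well known that thinning the absorbing layers and placing them near the field nodes lowers this loss \cite{Spiller,Vinogradov,Carniglia}.

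Limits valid for all geometries have also been studied. Miller \emph{et al.} \cite{Miller} used energy conservation to bound the Purcell factor, and their bound grows linearly with the radius of the structure. Chao \emph{et al.} \cite{Chao} computed tighter bounds by Lagrange duality, obtained scaling laws in the source bandwidth, and found onion-like optima numerically. Mode volume alone has been bounded by related methods \cite{Zhao}. To our knowledge, neither the optimal dependence of the absorption-limited $N_0$ on size nor its optimal dependence on $g$ has been established.

In this paper we obtain both, up to constant factors. We first combine the onion geometry with the thin-layer principle and derive rigorous bounds on its cavity QED parameters. The resulting $N_0$ is four orders of magnitude below the toroid value, at a larger $g$. We then prove our main result, that no three-dimensional arrangement of the same material scales better. Lastly, we compare with other resonators and limits.

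\section{Strong coupling with an absorbing dielectric}

Lengths are measured in units of $1/k=\lambda/2\pi$, where $\lambda=2\pi c/\omega$ is the transition wavelength. The atom is at the origin. The dielectric fills an arbitrary measurable set $\Omega$ within $a\le r\le R$, with $a>0$, and the rest of space is vacuum. Its susceptibility $\chi=\chi'+i\chi''$ satisfies
\begin{equation}
\chi'=n^2-1>0,\qquad 0<\chi''\le\chi'^2/100 .
\end{equation}
We write $\epsilon(\mathbf r)$ for the real part of the permittivity. The symbol $\|\cdot\|$ denotes the $L^2$ norm, with a subscript when the domain is restricted.

By a mode we mean a solution of $\nabla\times\nabla\times\bm\psi=\epsilon\bm\psi$ at the atomic frequency, with $\bm\psi(0)\ne0$ and the usual differentiable far-field expansion
\begin{equation}
\bm\psi=(\mathbf f_+e^{ir}+\mathbf f_-e^{-ir})/r+O(r^{-2}).\label{far}
\end{equation}
The amplitudes $\mathbf f_\pm$ are smooth functions on the unit sphere. Define
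\begin{equation}
\Pi=2\|\mathbf f_+\|^2+2\|\mathbf f_-\|^2,\qquad U=\int_{r<L}\epsilon|\bm\psi|^2d^3r .\label{Pi}
\end{equation}
The quantization volume has radius $L=R+\ell$, with any margin $\ell\ge\pi$. Unless stated otherwise, numerical values use $\ell=10\pi$.

Flux conservation gives $\|\mathbf f_+\|=\|\mathbf f_-\|$. A narrow lossless resonance fed by its own time-reversed radiation pattern stores $U=4Q_{rad}\|\mathbf f_-\|^2$, so $\Pi/U$ is the radiation loss $1/Q_{rad}$. The quality factor and the mode volume at the atom are therefore defined by
\begin{equation}
\frac1Q=\frac{\chi''\|\bm\psi\|_\Omega^2+\Pi}{U},\qquad V_m=\frac{U}{|\bm\psi(0)|^2}\equiv6\pi\mathcal V .
\end{equation}
For a mode lying in the glass this gives the rule $1/Q=1/Q_{mat}+1/Q_{rad}$ of Ref.~\cite{Spillane}, with $Q_{mat}=n^2/\chi''$.

With $\gamma_\perp$ the atomic dipole decay rate, the standard relations in physical units are $g^2=3c\lambda^2\gamma_\perp/4\pi V_m$, $\kappa=\omega/2Q$, $n_0=\gamma_\perp^2/2g^2$ and $N_0=2\gamma_\perp\kappa/g^2$ \cite{Kimble,Spillane}. They become
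\begin{align}
g&=g_*/\sqrt{\mathcal V},\qquad g_*\equiv\sqrt{\gamma_\perp\omega/2},\label{g}\\
N_0&=\frac{\chi''\|\bm\psi\|_\Omega^2+\Pi}{3\pi|\bm\psi(0)|^2}.\label{N0}
\end{align}

Although these definitions treat absorption to first order, $N_0$ also has an exact meaning. Let $\mathbf E$ be the outgoing field of a unit dipole $\mathbf e$ at the origin of the absorbing structure, with far-field amplitude $\mathbf f$. Its polarization solves $(\chi^{-1}-G)\mathbf P=\mathbf E_0$ on $\Omega$, where $G$ is the vacuum Green operator and $\mathbf E_0$ the vacuum dipole field. The imaginary part of this operator is at most $-\chi''/|\chi|^2$, so there is a unique solution for every $\Omega$. The exact Purcell factor $F$ satisfies
\begin{equation}
F/6\pi=\operatorname{Im}\,\mathbf e^*\!\cdot\mathbf E(0)=\chi''\|\mathbf E\|_\Omega^2+\|\mathbf f\|^2 .\label{F}
\end{equation}
Green's identity for $\bm\psi^*$ and $\mathbf E$ gives
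\[
\mathbf e\cdot\bm\psi^*(0)=-i\chi''\int_\Omega\bm\psi^*\!\cdot\mathbf E-2i\oint\mathbf f_+^*\!\cdot\mathbf f ,
\]
where $\oint$ is the integral over directions. Take $\mathbf e$ along $\bm\psi(0)$. The Cauchy-Schwarz inequality yields $|\bm\psi(0)|^2\le(\chi''\|\bm\psi\|_\Omega^2+\Pi)F/6\pi$, that is,
\begin{equation}
F\ge2/N_0 .\label{cert}
\end{equation}
This holds with no single-mode or perturbative approximation.

\section{Thin-shell microresonators}

In a spherically symmetric structure, an atom at the center couples to the electric-dipole wave
\begin{equation}
\bm\psi=\frac{2h(r)\cos\theta}{\epsilon r^2}\,\hat{\mathbf r}-\frac{v(r)\sin\theta}{r}\,\hat{\bm\theta}.
\end{equation}
Its three orientations are degenerate, so what follows applies equally to a circularly polarized transition. Maxwell's equations reduce exactly to
\begin{equation}
h'=\epsilon v,\qquad v'=-\Big(1-\frac{2}{\epsilon r^2}\Big)h ,\label{ode}
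\end{equation}
with $h$ and $v$ continuous. In the hollow core $h=r^{-1}\sin r-\cos r$, so $|\bm\psi(0)|=2/3$.

The resonator is specified by a core radius $r_1$ and phases $\phi_1,\dots,\phi_J\in(0,\pi/2]$. We choose $r_1$ among the zeros $2.744,\ 6.117,\dots$ of the core function $v$ and integrate Eq.~(\ref{ode}) outward. Shell $j$ begins at a zero $r_j$ of $v$. It ends when $|h|$ has fallen to $|h(r_j)|\cos\phi_j$, and vacuum follows up to the next zero $r_{j+1}$ of $v$. Each shell thus adjoins a node of the tangential electric field. We put $H_j=h(r_j)^2$ and set $\phi_j=0$ for $j>J$.

\section{Analytical modeling of the shell resonator}

\subsection{Field decay}

Let $q=1-2/r_1^2$. By Eq.~(\ref{ode}), the polar angle $\vartheta$ of the point $(h,-v)$ satisfies, for $r\ge r_1$,
\begin{equation}
\sin^2\vartheta+q\cos^2\vartheta\le\vartheta'\le n^2\sin^2\vartheta+\cos^2\vartheta .
\end{equation}
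It advances by $\pi$ from $r_j$ to $r_{j+1}$. Hence $h$ has exactly one zero $z$ in this interval, and
\begin{equation}
\pi/n\le r_{j+1}-r_j\le\pi/\sqrt q .\label{spacing}
\end{equation}
Equation (\ref{ode}) also gives
\begin{equation}
d(v^2)=-\frac1\epsilon\Big(1-\frac2{\epsilon r^2}\Big)d(h^2).\label{dv}
\end{equation}
The function $h^2$ decreases on $[r_j,z]$ and increases on $[z,r_{j+1}]$. Integrating over each interval and replacing $r$ by $z$, we find
\begin{align*}
v(z)^2&\le H_j\Big[\frac{\sin^2\phi_j}{n^2}\Big(1-\frac2{n^2z^2}\Big)+\cos^2\phi_j\Big(1-\frac2{z^2}\Big)\Big],\\
v(z)^2&\ge H_{j+1}\Big(1-\frac2{z^2}\Big).
\end{align*}
Since $z>r_1$, it follows that
\begin{align}
H_{j+1}&\le(1-\delta_j)H_j,\label{decay}\\
\delta_j&\equiv\frac{\chi'}{n^2}\Big[1-\frac{2}{n^2(r_1^2-2)}\Big]\sin^2\phi_j .\nonumber
\end{align}

\subsection{Mode volume}

Angular integration gives
\begin{equation}
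\oint r^2|\bm\psi|^2=\frac{8\pi}3\Big(v^2+\frac{2h^2}{\epsilon^2r^2}\Big).\label{ang}
\end{equation}
Because $(hv)'=\epsilon v^2+2h^2/\epsilon r^2-h^2$, the energy inside any zero of $v$ equals $(8\pi/3)\int h^2dr$. We enlarge the quantization volume to the next such zero, which lies within $\pi/\sqrt q<4$ of $L$.

In the core, $\int_0^r h^2dr=r/2+\frac14\sin2r-r^{-1}\sin^2r$. Outside it, the derivative of $h^2+v^2$ has the sign of $hv$, so $h^2+v^2\le H_j$ on $[r_j,r_{j+1}]$. With $\vartheta'\ge q$, this interval contributes at most $\pi H_j/2q$. Therefore
\begin{equation}
\mathcal V\le\frac{r_1}2+\frac14+\frac{\pi}{2q}\sum_{j=1}^JH_j+(\ell+4)H_{J+1}.\label{V}
\end{equation}

\subsection{Quality factor}

Within shell $j$ write $h^2=H_j\cos^2\tau$, with $0\le\tau\le\phi_j$. Equation (\ref{dv}) gives
\[
qH_j\sin^2\tau\le n^2v^2\le H_j\sin^2\tau .
\]
Since $dr=|dh|/n^2|v|$, the shell thickness lies between $\phi_j/n$ and $\phi_j/n\sqrt q$. In the same way, $\int v^2dr$ over the shell lies between $\sqrt q\,\alpha_jH_j$ and $\alpha_jH_j$, where
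\begin{equation}
\alpha_j=\frac{2\phi_j-\sin2\phi_j}{4n^3}.
\end{equation}
The radial field adds at most $2\phi_jH_j/(n^5\sqrt q\,r_j^2)$ to the integral of the parenthesis in Eq.~(\ref{ang}). We write $\|\bm\psi\|_\Omega^2=(8\pi/3)\mathcal W$ and sum $r_j^{-2}$ using Eq.~(\ref{spacing}):
\begin{equation}
\mathcal W\le\sum_{j=1}^J\alpha_jH_j+\frac{2}{n^5\sqrt q}\Big(\frac1{r_1^2}+\frac{n}{\pi r_1}\Big)\max_j\phi_jH_j .\label{W}
\end{equation}
The radiation term is $\Pi=(8\pi/3)\lim_jH_j\le(8\pi/3)H_{J+1}$. Equation (\ref{N0}) now gives
\begin{equation}
2\chi''\mathcal W\le N_0\le2(\chi''\mathcal W+H_{J+1}).\label{N0shell}
\end{equation}
A thin shell attenuates the mode by a fraction of order $\phi^2$, while it absorbs the tangential field only at order $\phi^3$. This is why many thin shells outperform a few thick ones.

\subsection{Cavity QED parameters}

\begin{table*}[t]
\footnotesize
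\begin{tabular}{|l|l|l|l|l|l|l|}\hline
Design & Shells (number $\times$ phase), from the inside & $\sum H_j/H_1$ by group & $\mathcal V$ & $\mathcal W$ & $H_{J+1}$ & Radius [$\mu$m]\\\hline
A & $40\times\pi/2$ & 1.96 & 6.7 & 0.57 & $4\times10^{-13}$ & 19\\
B & $40\times\pi/12$, $15\times\pi/6$, $36\times\pi/2$ & 21.97, 1.70, 0.063 & 44 & 0.095 & $2.2\times10^{-13}$ & 41\\
C & $600\times0.1$, $30\times\pi/6$, $36\times\pi/2$ & 187.3, 0.361, 0.0016 & 324 & 0.031 & $6\times10^{-15}$ & 293\\\hline
\end{tabular}
\caption{Silica shell resonators with a core radius of 830 nm. The last five columns are upper bounds from Eqs.~(\ref{spacing})--(\ref{W}). Design A is a quarter-wave onion, included for reference.}
\label{designs}
\end{table*}

For the cesium $D_2$ line we take $\lambda=852.359$ nm, $\gamma_\perp/2\pi=2.61$ MHz and $Q_{mat}=2.4\times10^{10}$ from Ref.~\cite{Spillane}, with $n^2=2.11$. Then $\chi''=8.8\times10^{-11}$ and $g_*/2\pi=21.4$ GHz.

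Choose $r_1=6.117$, or 830 nm. This gives $H_1<1.027$, $\pi/2q<1.66$ and $\delta_j\ge0.511\sin^2\phi_j$, and the coefficient of the maximum in Eq.~(\ref{W}) is below 0.033. We use four phases:
\begin{center}
\begin{tabular}{cccc}
$\phi$ & thickness & $\delta\ge$ & $\alpha\le$\\\hline
$\pi/2$ & $\approx147$ nm & 0.511 & 0.2563\\
$\pi/6$ & $\approx49$ nm & 0.1277 & 0.01478\\
$\pi/12$ & $\approx24$ nm & 0.03423 & 0.001925\\
0.1 & $\approx9$ nm & 0.005092 & 0.0001086
\end{tabular}
\end{center}
For a group of equal phases, Eq.~(\ref{decay}) bounds $\sum H_j$ by a geometric series. Table~\ref{designs} lists the sums for three designs. For design B, Eqs.~(\ref{g}) and (\ref{N0shell}) give
\begin{equation}
g/2\pi\ge3.2\text{ GHz},\qquad N_0\le1.8\times10^{-11}.
\end{equation}
By Eq.~(\ref{cert}), its exact Purcell factor exceeds $10^{11}$. Design C has $g/2\pi\ge1.1$ GHz and $N_0\le5.5\times10^{-12}$. In a quarter-wave onion with this core, the first shell alone forces $N_0>4\times10^{-11}$, whatever the number of shells.

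We next find how $N_0$ scales for a fixed material. First let $R\to\infty$. Take $r_1=\sqrt R+O(1)$ and $J=\lfloor(R-r_1)\sqrt q/\pi\rfloor$, so that the structure fits within radius $R$ and $J\sim R/\pi$. Give the last $K=\lceil\sqrt R\rceil$ shells the phase $\pi/2$, and choose the other phases so that
\[
\delta_j=\frac{3}{2(J+1-j)} .
\]
Since $1-3x/2\le(1-x)^{3/2}$, the product in Eq.~(\ref{decay}) telescopes to $H_j\le H_1[(J+1-j)/J]^{3/2}$ for $j\le J-K+1$.

Here $H_1\to1$, and $\alpha_j\sim\frac13(\delta_j/\chi')^{3/2}$ uniformly for $j\le J-K$. Each thin shell therefore contributes at most $[\frac13+o(1)](3/2\chi'J)^{3/2}$ to the sum in Eq.~(\ref{W}). The last $K$ shells contribute $O(R^{-3/4})$, the radial term is $O(R^{-1})$, and $H_{J+1}$ is exponentially small in $\sqrt R$. Thus
\begin{equation}
N_0\le\big[\sqrt{3\pi/2}+o(1)\big]\frac{\chi''}{\chi'^{3/2}\sqrt R}.\label{upR}
\end{equation}

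To prescribe $g$ instead, take $J=\lceil\phi^{-3}\rceil$ shells of equal phase $\phi\to0$, with $r_1=\phi^{-1}+O(1)$. The leakage is again exponentially small. With $\delta\sim\chi'\phi^2/n^2$ and $\sum H_j\le H_1/\delta$, we have
\[
\mathcal V\le[1+o(1)]\frac{\pi n^2}{2\chi'\phi^2},\qquad
\mathcal W\le[1+o(1)]\frac{\phi}{3n\chi'} .
\]
Eliminating $\phi$ shows that, as $g/g_*\to0$, a coupling rate of at least $g$ is compatible with
\begin{equation}
N_0\le\big[\sqrt{2\pi/9}+o(1)\big]\frac{\chi''}{\chi'^{3/2}}\frac{g}{g_*}.\label{upg}
\end{equation}

\section{Limits for resonators of arbitrary shape}

We now show that Eqs.~(\ref{upR}) and (\ref{upg}) can be improved only in their constants. For positive $p$ and $\nu$ define
\begin{gather}
d=p\,(5+2a^{-3/2}),\qquad C^2=54\sqrt3\,\nu p^3,\nonumber\\
s=1+\pi/\ell,\qquad B=\big[C^2s^3(L+\sqrt L)/3\big]^{1/4}.\label{const}
\end{gather}

\textbf{Theorem.} \emph{For every $\Omega$ within $a\le r\le R$, every mode and every $\ell\ge\pi$,}
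\begin{align}
\sqrt{2\chi''/N_0}&\le d+B,\label{T1}\\
\sqrt{2\chi''/N_0}&\le d+\sqrt{Cs\,(1+g_*/g)},\label{T2}
\end{align}
\emph{with $p=\chi'$ and $\nu=n^2$. For every dipole orientation, the exact Purcell factor obeys}
\begin{equation}
\sqrt{\chi''F}\le d+B,\label{T3}
\end{equation}
\emph{with $p=|\chi|$ and $\nu=1+|\chi|+\chi''\sqrt{R+1}/|\chi|$.}

For silica the two values of $\nu$ agree to $10^{-5}$ for radii up to 1 km.

The physical reason for the theorem is that the dielectric must bear the radiation pressure of the stored light. The force on it involves the field times the field gradient, whereas absorption involves the field squared. Low loss requires material where the gradient is large and the field is small, and there is little such space near the nodes of a wave.

To prove the three statements together, consider any field $\bm{\mathcal E}$ with a far field of the form (\ref{far}) that satisfies
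\begin{equation}
\nabla\times\nabla\times\bm{\mathcal E}-\bm{\mathcal E}=\mathbf P ,
\end{equation}
where $\mathbf P$ vanishes outside $\Omega$ and
\begin{equation}
\|\mathbf P\|\le p,\quad\|\bm{\mathcal E}\|_\Omega\le\nu-p,\quad\Pi\le p^2/10 .\label{hyp}
\end{equation}
We bound $y=\sqrt{6\pi}\,|\bm{\mathcal E}(0)|$.

\subsection{Radiation pressure}

Split $\mathbf P=\mathbf P_T+\mathbf P_L$ into its orthogonal transverse and longitudinal parts. Put $\mathbf b=-\mathbf P_L$ and $\mathbf u=\bm{\mathcal E}-\mathbf b$. Then
\begin{equation}
\nabla\cdot\mathbf u=0,\qquad-\nabla^2\mathbf u-\mathbf u=\mathbf P_T=\mathbf P+\mathbf b ,\label{helm}
\end{equation}
with $\|\mathbf b\|,\|\mathbf P_T\|\le p$ and $\|\mathbf u\|_\Omega\le\nu$. By Eq.~(\ref{helm}), $\mathbf u$ has locally square-integrable second derivatives, however rough $\Omega$ is, and it is smooth for $r<a$.

The field $\mathbf b$ is the electrostatic field of $\mathbf P$. It decays as $r^{-3}$, so $\mathbf u$ and $\bm{\mathcal E}$ have the same far-field amplitudes. The static field of a unit dipole has squared norm $1/6\pi a^3$ on $r>a$, and hence
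\begin{equation}
\sqrt{6\pi}\,|\mathbf b(0)|\le\beta\equiv p\,a^{-3/2}.\label{b0}
\end{equation}

We use the multiplier method of Morawetz \cite{Morawetz}, which has well-known Helmholtz and Maxwell versions \cite{Perthame,Chaumont}. Let $D=\partial_r+1/r$, acting on Cartesian components, and let $\nabla_\perp$ be the angular part of the gradient. The function
\[
T(r)=\oint r^2\big(|D\mathbf u|^2+|\mathbf u|^2-|\nabla_\perp\mathbf u|^2\big)
\]
has the limits $T(0)=4\pi|\mathbf u(0)|^2$ and $T(\infty)=\Pi$. Equation (\ref{helm}) and an integration by parts on the sphere give
\[
T'=2\oint r^2\big(|\nabla_\perp\mathbf u|^2/r-\operatorname{Re}\mathbf P_T^*\!\cdot D\mathbf u\big).
\]
Let $w(r)\ge0$ be bounded, Lipschitz, nondecreasing and concave, so that $0\le w'\le w/r$. Integrating $wT'$ by parts yields
\begin{multline}
4\pi w(0)|\mathbf u(0)|^2+\int w'\big(|D\mathbf u|^2+|\mathbf u|^2\big)\\
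+\int\Big(\frac{2w}r-w'\Big)|\nabla_\perp\mathbf u|^2\\
=w(\infty)\Pi+2\operatorname{Re}\int w\,(\mathbf P+\mathbf b)^*\!\cdot D\mathbf u ,\label{mor}
\end{multline}
with integrals over all space. Every term on the left is nonnegative.

The term containing $\mathbf b$ extends outside $\Omega$, but its derivative can be removed. Since $\nabla\cdot\mathbf u=0$,
\[
wD\mathbf u=-\nabla\times(w\,\hat{\mathbf r}\times\mathbf u)-w'\mathbf u_\perp-\frac wr\,u_r\hat{\mathbf r}.
\]
The curl is orthogonal to the curl-free field $\mathbf b$, the surface term being $O(r^{-2})$. Thus $|\int w\,\mathbf b^*\!\cdot D\mathbf u|\le w(\infty)\,p\,\|\mathbf u/r\|$. The right side of Eq.~(\ref{mor}) is then at most $w(\infty)M$, where
\begin{equation}
M=\Pi+2p\|D\mathbf u\|_\Omega+2p\|\mathbf u/r\|<\infty .\label{M}
\end{equation}

Put $X=\|\mathbf u\|_{r<L}$ and $Y=\|D\mathbf u\|_{r<L}$. The choices $w=1$ and $w=\min(r,L)$ give
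\begin{equation}
4\pi|\mathbf u(0)|^2\le M,\qquad X^2+Y^2\le LM .\label{two}
\end{equation}
Our third choice is $w=2\arctan2r$, for which $w'(1+1/4r^2)=1/r^2$. With $\mathbf V=r\mathbf u$, integration by parts along a ray gives
\begin{align*}
0&\le\int w'\Big|\mathbf V'-\frac{\mathbf V}{2r}\Big|^2dr\\
&=\int\Big[w'|\mathbf V'|^2+\Big(\frac{w''}{2r}-\frac{w'}{4r^2}\Big)|\mathbf V|^2\Big]dr .
\end{align*}
Since $w''\le0$ and $w(\infty)=\pi$, we conclude that
\begin{equation}
\|\mathbf u/r\|^2\le\int w'\big(|D\mathbf u|^2+|\mathbf u|^2\big)\le\pi M .\label{three}
\end{equation}

\subsection{Field gradient in the dielectric}

The central step is to bound $\|D\mathbf u\|_\Omega$ without knowing $\Omega$. Let $f(r)$ be a real function on $r\ge0$ with square-integrable $f''$, vanishing at $r=0$ and for large $r$. We claim that for every $A>0$,
\begin{equation}
\int_0^\infty(f'^2-A^2f^2)_+\,dr\le\frac4{3A}\int_0^\infty|f'f''|\,dr ,\label{node}
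\end{equation}
where $(\cdot)_+$ is the positive part. To see this, define
\[
\Phi(x,t)=\begin{cases}xt-A^2x^3/3t,& A|x|<|t|,\\[2pt](2/3A)\,t^2\operatorname{sgn}(xt),& A|x|\ge|t|.\end{cases}
\]
This function is continuously differentiable, and
\[
t\,\partial_x\Phi=(t^2-A^2x^2)_+,\qquad|\partial_t\Phi|\le4|t|/3A .
\]
Since $\Phi(0,t)=0$, the derivative of $\Phi(f,f')$ integrates to zero. This proves Eq.~(\ref{node}).

Now let $\sigma=\pi/2\ell\le1/2$, so that $s=1+2\sigma$. Let $\xi(r)$ equal 1 for $r\le R$, $\cos\sigma(r-R)$ for $R\le r\le L$, and 0 beyond, and put $\zeta=\xi^2$. Apply Eq.~(\ref{node}) along each ray to the real and imaginary parts of each Cartesian component of $r\zeta\mathbf u$. Summing, integrating over directions and using $\zeta=1$ on $\Omega$, we obtain
\[
\|D\mathbf u\|_\Omega^2\le A^2\nu^2+\frac{4Z}{3A},\qquad Z=\|D(\zeta\mathbf u)\|\,\|D^2(\zeta\mathbf u)\| .
\]
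Minimizing over $A$ gives
\begin{equation}
\|D\mathbf u\|_\Omega\le(12\,\nu^2Z^2)^{1/6}.\label{interp}
\end{equation}

It remains to estimate $Z$. For a compactly supported function $S$, smooth near the origin, we have $\|DS\|=\|\partial_rS\|\le\|\nabla S\|$. We also have $\|D^2S\|\le\|\nabla^2S\|$, an inequality of Rellich type \cite{Machihara}. Indeed, for a spherical-harmonic component $Y_{lm}V(r)/r$ with $\mu=l(l+1)$, the difference of the squared norms is
\[
\int\Big[2\mu\frac{|V'|^2}{r^2}+\mu(\mu-6)\frac{|V|^2}{r^4}\Big]dr .
\]
This vanishes for $l=0$. For $\mu\ge2$ it is nonnegative by Hardy's inequality $\int|V'|^2r^{-2}dr\ge\frac94\int|V|^2r^{-4}dr$.

For $\rho=\xi$ or $\zeta$ one has $\rho^2+\rho'^2\le1$. Multiplying Eq.~(\ref{helm}) by $\rho^2\mathbf u^*$ and integrating gives
\begin{align*}
\|\nabla(\rho\mathbf u)\|^2&=\int(\rho^2+\rho'^2)|\mathbf u|^2+\operatorname{Re}\int\rho^2\mathbf u^*\!\cdot\mathbf P_T\\
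&\le(X+p)^2 .
\end{align*}
Direct differentiation gives
\[
\nabla^2(\zeta\mathbf u)=-\zeta(\mathbf u+\mathbf P_T)+4\xi'D(\xi\mathbf u)-2\sigma^2\mathbf u\,1_{R<r<L},
\]
so $\|\nabla^2(\zeta\mathbf u)\|\le s^2(X+p)$. Finally, $|\zeta'|\le\sigma$ implies $\|D(\zeta\mathbf u)\|\le Y+\sigma X$. Altogether,
\begin{equation}
Z\le s^2(X+p)\min(X+p,\;Y+\sigma X).\label{Z}
\end{equation}

\subsection{Limits on the cavity QED parameters}

Put $m=\sqrt{3M/2}$ and $c_0=4.8p$. Equations (\ref{b0}) and (\ref{two}) give $y\le m+\beta$. Insert Eqs.~(\ref{three}) and (\ref{interp}) into Eq.~(\ref{M}), and use $\Pi\le\sqrt{\Pi M}$. Since $\sqrt{3\Pi/2}+\sqrt{6\pi}\,p\le c_0$, the result is
\begin{equation}
m(m-c_0)\le(C^2Z)^{1/3}.\label{master}
\end{equation}

Suppose $m>c_0$, so that $p<\sqrt M/2$. By Eq.~(\ref{two}), $X(Y+\sigma X)\le sLM/2$ and $p(Y+\sigma X)\le s\sqrt L\,M/2$. Equation (\ref{Z}) then gives $Z\le s^3(L+\sqrt L)m^2/3$, and Eq.~(\ref{master}) gives
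\[
(m-c_0)^4\le m(m-c_0)^3\le B^4 .
\]
Whether or not $m>c_0$, we therefore have
\begin{equation}
y\le c_0+\beta+B .\label{y1}
\end{equation}

Next suppose that $\|\bm{\mathcal E}\|_{r<L}\le\sqrt{\mathcal V}\,y$ and $y>c_0+2\beta$. Then $X+p\le\sqrt{\mathcal V}\,y+2p\le(1+\sqrt{\mathcal V})y$, while
\[
m(m-c_0)\ge(y-\beta)(y-\beta-c_0)\ge y(y-c_0-2\beta).
\]
Equations (\ref{Z}) and (\ref{master}) give $y(y-c_0-2\beta)^3\le C^2s^2(1+\sqrt{\mathcal V})^2$. Hence
\begin{equation}
y\le c_0+2\beta+\sqrt{Cs\,(1+\sqrt{\mathcal V})},\label{y2}
\end{equation}
which also holds trivially if $y\le c_0+2\beta$.

For a mode, take $\bm{\mathcal E}=\bm\psi$, normalized by $\chi''\|\bm\psi\|_\Omega^2+\Pi=\chi''$, and $\mathbf P=\chi'\bm\psi$ on $\Omega$. The conditions (\ref{hyp}) hold with $p=\chi'$ and $\nu=n^2$. Moreover $y^2=2\chi''/N_0$ and $\|\bm\psi\|^2_{r<L}\le U=\mathcal Vy^2$. Equations (\ref{y1}) and (\ref{y2}) prove Eqs.~(\ref{T1}) and (\ref{T2}).

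For Eq.~(\ref{T3}) we may assume $\chi''F>d^2$, which implies $F>1$. Multiply the dipole and its fields by $(6\pi\chi''/F)^{1/2}$, and take $\bm{\mathcal E}=\mathbf E-\mathbf E_0$. By Eq.~(\ref{F}), $\|\mathbf E\|_\Omega\le1$, so $\|\mathbf P\|\le|\chi|$. The far-field amplitudes of $\mathbf E$ and $\mathbf E_0$ each have squared norm at most $\chi''$, so $\Pi\le8\chi''<|\chi|^2/10$. The explicit dipole field gives $\|\mathbf E_0\|_\Omega^2\le\Lambda\chi''/F$, where
\begin{equation}
\Lambda=\int_a^R(1+r^{-2}+3r^{-4})\,dr\le R+2a^{-3}.
\end{equation}
Thus $\|\mathbf E_0\|_\Omega\le\chi''\sqrt\Lambda/d\le\chi''\sqrt{R+1}/|\chi|$, and the conditions (\ref{hyp}) hold with the stated $\nu$. Equation (\ref{F}) also gives
\[
y\ge(F-1)\sqrt{\chi''/F}\ge\sqrt{\chi''F}-|\chi|/10 .
\]
Combining this with Eq.~(\ref{y1}) completes the proof.

\section{Comparison with other resonators and limits for cavity QED}

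\begin{table*}[t]
\footnotesize
\begin{tabular}{|l|l|l|l|}\hline
Resonator (theory) & $g/2\pi$ [MHz] & $n_0$ & $N_0$\\\hline
Fabry-Perot, projected & 770 & $5.7\times10^{-6}$ & $1.9\times10^{-4}$\\
Photonic crystal \cite{Lev} & 17000 & $7.6\times10^{-9}$ & $6.4\times10^{-5}$\\
Microtoroid, largest $g$ & $>700$ & $6.0\times10^{-6}$ & $2.0\times10^{-4}$\\
Microtoroid, smallest $N_0$ & 430 & $2.0\times10^{-5}$ & $2.0\times10^{-7}$\\\hline
A, quarter-wave onion & $\ge8200$ & $\le5.1\times10^{-8}$ & between $4\times10^{-11}$ and $1.1\times10^{-10}$\\
B, thin shells & $\ge3200$ & $\le3.4\times10^{-7}$ & $\le1.8\times10^{-11}$\\
C, thin shells & $\ge1100$ & $\le2.9\times10^{-6}$ & $\le5.5\times10^{-12}$\\\hline
\end{tabular}
\caption{Cavity QED parameters for cesium. The first four rows are as tabulated in Ref.~\cite{Spillane}. The last three follow from Table~\ref{designs}.}
\label{compare}
\end{table*}

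Table~\ref{compare} compares the shell resonators with earlier projections. Design B has over seven times the coupling rate of the toroid with the smallest $N_0$, and a critical atom number more than $10^4$ times lower. Its diameter is about four times larger. Enlarging the toroid does not bring a similar gain, because its $Q$ is already limited by the material \cite{Spillane}.

Design A shows that a factor of about $2\times10^3$ is due to the known onion geometry. The thin shells remove the absorption floor of that geometry, so that $N_0$ keeps falling with size. We claim no record for $g$ alone. Photonic crystal cavities exceed our values, and nanometer gaps give much smaller mode volumes still \cite{Choi}.

The theorem shows how much room remains. Fix the material and the clearance $a$, and let $N_0^{min}(R)$ be the infimum of $N_0$ over all geometries within radius $R$. Since $N_0$ does not depend on $\ell$, we may take $\ell=\sqrt R$ in Eq.~(\ref{T1}). Together with Eq.~(\ref{upR}), and with $k$ restored, this gives for all sufficiently large $R$
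\begin{equation}
\frac{0.358}{n}\le\frac{\chi'^{3/2}}{\chi''}\sqrt{kR}\;N_0^{min}(R)\le2.18 .\label{lawR}
\end{equation}
Likewise, let $N_0^{min}(g)$ be the infimum over geometries of any size whose coupling rate is at least $g$. Equations (\ref{T2}) and (\ref{upg}) give, for all sufficiently small $g/g_*$,
\begin{equation}
\frac{0.206}{ns}\le\frac{\chi'^{3/2}}{\chi''}\,\frac{g_*}{g}\,N_0^{min}(g)\le0.84 .\label{lawg}
\end{equation}
For silica the two sides differ by factors of about 8.8 and 6.5, respectively.

The gap is wider at finite size. With a clearance of 830 nm and $g/2\pi\ge3.2$ GHz, Eq.~(\ref{T2}) gives $N_0\ge5.7\times10^{-13}$. Design B is therefore within a factor of 32 of the best silica structure of any shape or size that meets those two conditions.

Applied to the region $a\le r\le R$, the limit of Ref.~\cite{Miller} reads $F\le1+|\chi|^2\Lambda/\chi''$, which is linear in $R$. Equation (\ref{T3}) replaces this by a square root. For silica with $a=\lambda/2\pi$, the new bound is the smaller one for radii above 70 $\mu$m. At 1 mm it gives $\chi''F\le1.4\times10^3$ (with $\ell=260$), against $9.1\times10^3$. We do not claim that its dependence on $a$ is optimal.

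\section{Conclusion}

The absorption-limited critical atom number of a dielectric resonator, optimized over all shapes, scales as $R^{-1/2}$ with size and linearly with the required coupling rate. Thin shells at the nodes of a spherical dipole wave attain both laws, and they improve on the predicted $g$, $n_0$ and $N_0$ of silica microtoroids simultaneously. The exact constants in Eqs.~(\ref{lawR}) and (\ref{lawg}) remain undetermined.

As in the toroid calculation, the designs omit roughness, surface absorption and supports. These omissions are more serious here, since nested shells need struts and an opening for the atom, and they would be much harder to make than a toroid. Sufficiently small struts and holes change $F$ arbitrarily little: when the altered volume tends to zero, the operators $\chi^{-1}-1_\Omega G1_\Omega$ converge strongly and their inverses remain uniformly bounded. We have not estimated the tolerances this requires.

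The designs do not depend on exceptionally pure glass. With $Q_{mat}=10^8$, Eq.~(\ref{N0shell}) still gives $N_0\le4.1\times10^{-9}$ for design B. The limits of Sec.~V allow arbitrary $\Omega$, so they apply to rough and supported structures as well, and they can serve as a benchmark for designs that are easier to fabricate.

\end{document}
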